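# Shape dependence and counting statistics of the crossover between thermal and shot noise in macroscopic conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the anomalous crossover between thermal and shot noise in a macroscopic diffusive conductor depends on the shape of the sample, and we extend it to all cumulants of the current. For any shape, bias, screening length and frequency, the spectral density lies between the Nyquist value and the standard coth law. At high bias the Fano factor is an explicit average over field lines and obeys sharp bounds. The known cubic dependence on the current is neither universal nor an upper limit. Coplanar contacts give a quadratic law, while a spherical resistor has polarity-dependent noise whose local exponent can be arbitrarily large. For planar, coaxial and spherical samples we obtain the high-bias cumulant generating function. In the anomalous region the $k$th cumulant grows as the $(k+1)$th power of the current, with a coefficient fixed by the $k$th Catalan number.

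---

A conductor of conductance $G$ at temperature $T$ shows the thermal noise $S_I^{ther}=4k_BTG$. When carriers of charge $q$ cross it independently under a large voltage $V$, it shows the shot noise $2q\bar I$, where $\bar I$ is the mean current. The two limits are usually joined by [1]

$$S_I(0)=2q\bar I\coth\frac{qV}{2k_BT}.\tag{1}$$

Gomila and Reggiani [2] solved the drift-diffusion Langevin equation for a homogeneous slab of length $L$. They found that even this macroscopic resistor reaches shot noise, but that it departs from Eq. (1) when $L$ exceeds the Debye length $L_D$. The noise then rises at most as the cube of the current,

$$S_I(0)\simeq S_I^{ther}\left[1+\frac12\Big(\frac{L_D}{L}\Big)^4\Big(\frac{V}{V_R}\Big)^3\right],\tag{2}$$

with $V_R=k_BT/q$ for nondegenerate carriers. The anomalous crossover was later observed in CdTe [3], and the theory was extended to injecting contacts and compensated materials [4].

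These results concern the second cumulant in a planar sample. Arbitrary shapes have been treated for locally neutral mesoscopic conductors [5] and for the exclusion process [6], where the normalized noise does not depend on the shape. Screening in mesoscopic wires was studied at finite frequency [7]. Counting statistics with a self-consistent field have been considered in connection with the fluctuation theorem [8], for planar electrolyte channels [9], and for electrolytic capacitors [10]. To our knowledge, neither the shape dependence of the anomalous crossover nor its higher cumulants have been obtained.

The purpose of this article is to obtain both. We first derive the spectrum of a sample of arbitrary shape and its high-bias limit. We then show that Eq. (2) can be altered in two directions. It is one of a family of crossover laws selected by the geometry, and it is the first of a series of laws for the cumulants.

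We consider a homogeneous conductor, much larger than the mean free paths, with carrier density $\bar n$, mobility $\mu$, diffusion coefficient $D$ and permittivity $\epsilon$. It fills a bounded connected region $\Omega$ with piecewise smooth Lipschitz boundary, and we use its size $L$ as the unit of length. Carriers enter at a contact $\Gamma_0$ and leave at a separate contact $\Gamma_1$. As in Ref. [2], the contacts fix the density at $\bar n$, and the voltage does not fluctuate. The rest of the boundary, if any, is an insulating wall where the normal current and the normal field vanish.

Let $h$ be the harmonic function with $h=0$ on $\Gamma_0$, $h=1$ on $\Gamma_1$ and zero normal derivative on the wall. We put

$$f=|\nabla h|^2,\qquad \mathcal G=\int_\Omega f,\qquad \sigma=q\mu\bar n .$$

The stationary state is $n=\bar n$, $\bar{\mathbf E}=V\nabla h$, so the sample is ohmic with $G=\sigma\mathcal G$. The flux of $\nabla h$ through every equipotential is $\mathcal G$. To include degenerate carriers we use the parameters $\eta=1+\partial\ln\mu/\partial\ln\bar n>0$, $V_R=D/\eta\mu$ and $\gamma=k_BT/qV_R$ of Ref. [2]. Without degeneracy $\eta=\gamma=1$. With the dielectric relaxation time $\tau_d=\epsilon/\sigma$ and the drift time $\tau_0=L^2/\eta\mu V$, we define

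$$v=\frac{V}{V_R},\qquad \alpha=\frac{\tau_0}{\tau_d}=\frac{(L/L_D)^2}{v},\qquad z=\alpha+i\omega\tau_0 .$$

Note that $S_I^{ther}v/2=2\gamma q\bar I$.

A simple picture suggests why the shape matters. A surplus carrier that moves along a field line induces a charge $q\,dh$ in the circuit [11]. Meanwhile its own charge is neutralized over a time $\tau_d$. It therefore contributes much if the voltage drops early along its path, and little if the voltage drops late. We now derive this from the Langevin equation.

Writing $\rho=qD\,\delta n$, the linearized current density is

$$\delta\mathbf j=v\rho\nabla h-\nabla\rho+\sigma\,\delta\mathbf E+\boldsymbol\xi,\qquad
\langle\xi_a\xi_b\rangle=2k_BT\sigma\,\delta_{ab}\,\delta(\mathbf r-\mathbf r')\,\delta(t-t').\tag{3}$$

At frequency $\omega$, the continuity and Poisson equations give

$$\int_\Omega\left(\nabla\rho\cdot\nabla\varphi-v\rho\,\nabla h\cdot\nabla\varphi+vz\rho\varphi\right)=\int_\Omega\boldsymbol\xi\cdot\nabla\varphi\tag{4}$$

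for every $\varphi$ that vanishes on the contacts. The total current $\delta\mathbf j+i\omega\epsilon\,\delta\mathbf E$ is divergence free, so the terminal current $\delta I$ is its integral against $\nabla h$. Moreover, $\nabla h$ is orthogonal to the gradient of any function that vanishes on the contacts. This removes $\nabla\rho$ and $\delta\mathbf E$ and leaves $\delta I=\int(\boldsymbol\xi\cdot\nabla h+vf\rho)$.

In the spirit of the impedance field method [12], we introduce the solution of the adjoint problem

$$-\nabla^2w-v\nabla h\cdot\nabla w+vzw=vf,\tag{5}$$

with $w=0$ on the contacts and zero normal derivative on the wall. Multiplication by $e^{vh}$ turns it into $-\nabla\cdot(e^{vh}\nabla w)+vze^{vh}w=\nabla\cdot(e^{vh}\nabla h)$. It therefore has a unique finite-energy solution, even if the field diverges at edges.

With $\varphi=w$, the left side of Eq. (4) equals $v\int f\rho$. Hence $\delta I=\int\boldsymbol\xi\cdot\nabla(h+w)$. Using the same orthogonality once more, we obtain

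$$S_I(\omega)=S_I^{ther}+S_I^{ex}(\omega),\qquad S_I^{ex}(\omega)=\frac{S_I^{ther}}{\mathcal G}\int_\Omega|\nabla w|^2 .\tag{6}$$

Equations (5) and (6) give the noise for any shape, bias, screening length and frequency. For a slab at $\omega=0$ they reduce to the problem solved in Ref. [2].

Two properties of $w$ allow us to go further. First, multiply Eq. (5) by $w^*$, integrate, and take the real part. The drift term is proportional to $\int\nabla h\cdot\nabla|w|^2=0$, so that

$$\int|\nabla w|^2=v\int\left(f\,\mathrm{Re}\,w-\alpha|w|^2\right).\tag{7}$$

Second, the Feynman–Kac formula [13] gives

$$w(\mathbf r)=\mathbb E\int_0^{t_{exit}}e^{-zt}f(\mathbf X_t)\,dt .\tag{8}$$

Here $\mathbf X_t$ starts at $\mathbf r$, drifts with velocity $\nabla h$ and diffuses with coefficient $1/v$. It is reflected at the wall and stopped at the contacts. It follows that $|w|$ is bounded by the solution for $z=0$, which is explicit:

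$$|w|\le w_0=\frac{1-e^{-vh}}{1-e^{-v}}-h\le1-h .\tag{9}$$

Since $v\int fw_0=v\mathcal G\int_0^1w_0\,dh=\mathcal G\,[(v/2)\coth(v/2)-1]$, Eqs. (6), (7) and (9) yield

$$4k_BTG\;\le\;S_I(\omega)\;\le\;2\gamma q\bar I\coth\frac{V}{2V_R}.\tag{10}$$

The upper bound is attained for every shape when $z=0$. Thus the standard crossover (1) is the exact ceiling for the noise of all nondegenerate resistors of this kind.

We now take the high-bias limit, by which we mean $v\to\infty$ at fixed shape and fixed $z$. For $\alpha>0$ this describes samples with $L\gg L_D$, on the scale of currents at which shot noise sets in. In this limit the field lines $\dot{\mathbf x}=\nabla h$ become relevant.

Almost every point lies on a line that runs inside $\Omega$ from $\Gamma_0$ to $\Gamma_1$ in a finite time $t_1$. Indeed, the flow preserves volume and increases $h$, so Poincaré recurrence excludes a positive volume of lines of infinite duration. A line cannot end on a smooth part of the wall, where the field is tangent. Finally, the flux into the edges is zero because $\nabla h$ is square integrable.

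Take a point on such a line, and follow the line until $h>1-\delta$. With probability tending to one, $\mathbf X_t$ stays arbitrarily close to this compact segment. By the Markov property and Eq. (9), the rest of the trajectory contributes at most $\delta+o(1)$ to Eq. (8). As $\delta$ is arbitrary, $w$ converges almost everywhere to the deterministic integral

$$w_\infty(t)=\int_t^{t_1}e^{-z(t'-t)}f\,dt' ,$$

where $t$ labels the position on the line. Since $|w|\le1$ and $f$ is integrable, we may pass to the limit on the right side of Eq. (7), divided by $v$.

Along each line, $2(f\,\mathrm{Re}\,w_\infty-\alpha|w_\infty|^2)=-d|w_\infty|^2/dt$. The volume element is $d\Phi\,dt$, where $d\Phi$ is the flux of $\nabla h$. Integrating over $t$ and using $f\,dt=dh$, we find

$$F\equiv\lim_{v\to\infty}\frac{S_I(\omega)}{2\gamma q\bar I}=\big\langle|W|^2\big\rangle,\qquad W=\int_0^1e^{-z\,t(h)}\,dh .\tag{11}$$

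Here $t(h)=\int_0^hdh'/f$ is the time of flight from $\Gamma_0$, and $\langle\cdots\rangle=\mathcal G^{-1}\int d\Phi\,(\cdots)$ is the average over field lines. Equation (11) is our first main result. It gives the Fano factor in terms of the solution of Laplace's equation alone. From here on we set $\omega=0$. For a slab, $W=(1-e^{-\alpha})/\alpha$.

On each line $e^{-\alpha t_1}\le W\le1$. Also $\langle t_1\rangle=|\Omega|/\mathcal G$. Jensen's inequality therefore gives

$$e^{-2u}\le F\le1,\qquad u=\alpha\langle t_1\rangle=\frac{\tau_T}{\eta\tau_d},\tag{12}$$

where $\tau_T=q\bar N/\bar I$ is the transit time and $\bar N$ the mean number of carriers.

Both bounds are sharp at every $u$, and a single device approaches both. Take concentric spherical contacts with radii in the ratio $\lambda<1$. All lines are equivalent, and the time of flight is proportional to the volume swept. For inward and outward flow, respectively,

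$$W_{in}=\frac{\lambda}{1-\lambda}\int_\lambda^1e^{-u\frac{1-x^3}{1-\lambda^3}}\,\frac{dx}{x^2},\qquad
W_{out}=\frac{\lambda}{1-\lambda}\int_\lambda^1e^{-u\frac{x^3-\lambda^3}{1-\lambda^3}}\,\frac{dx}{x^2}.\tag{13}$$

As $\lambda\to0$, the normalized weight concentrates at $x=0$. Hence $F_{in}\to e^{-2u}$ and $F_{out}\to1$, together with their derivatives in $u$. The resistor has a linear and symmetric current-voltage characteristic, yet it rectifies noise.

Since $u\propto1/\bar I$, the local exponent $d\ln(\bar IF)/d\ln\bar I$ for inward flow tends to $1+2u$. By taking $\lambda$ small and then $L/L_D$ large, the logarithmic slope of $S_I(0)$ can be made to exceed any given number. The cubic ceiling of Ref. [2] is therefore a property of the slab.

We next examine the anomalous region $\alpha\gg1$ at fixed shape. Suppose that $f$ is continuous and bounded in some layer $h\le h_1$ next to $\Gamma_0$. The part of $W$ from $h>h_1$ is then exponentially small in $\alpha$. Thus $\alpha W=\int\alpha e^{-\alpha t}f\,dt$ tends boundedly to the value of $f$ at the start of the line. Restoring units,

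$$S_I^{ex}(0)\simeq2\gamma q\sigma\Big(\frac{\eta\mu\tau_d}{V}\Big)^2\int_{\Gamma_0}|\bar{\mathbf E}|^5\,dS .\tag{14}$$

This is a cubic law, and for a slab it reproduces Eq. (2). Its amplitude is set entirely by the field at the injecting contact.

The integral in Eq. (14) can diverge at the edge of the contact, and the exponent then changes. Consider a film of uniform thickness whose outline is a simple polygon, with contacts covering two nonadjacent sides. Let $\theta<2\pi$ be the larger of the two interior angles at the ends of $\Gamma_0$. If $\theta\le\pi/2$, the field near $\Gamma_0$ is bounded and Eq. (14) applies, so we take $\theta>\pi/2$.

Let $\psi$ be the harmonic conjugate of $h$, so that $d\Phi\propto d\psi$. The variable $\zeta=h+i\psi$ maps the polygon conformally onto a rectangle, and we place the corner at $\zeta=0$. By the Schwarz–Christoffel formula, the distance from the corner behaves as $|\zeta|^{2\theta/\pi}$. Therefore, near the corner,

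$$1/f\asymp|\zeta|^\beta,\qquad t\asymp h^{\beta+1}+h\psi^\beta,\qquad \beta=4\theta/\pi-2 ,$$

where $\asymp$ means that the ratio is bounded above and below by positive constants. The part of $W$ from $h>h_1$ is again exponentially small, and Eq. (11) gives

$$W\asymp\min\left\{\alpha^{-1/(\beta+1)},\ \alpha^{-1}\psi^{-\beta}\right\}.$$

The two expressions cross at $\psi_*=\alpha^{-1/(\beta+1)}$. Lines with $\psi<\psi_*$ contribute a term of order $\alpha^{-3/(\beta+1)}$ to $F$. The other lines near the corner contribute $\alpha^{-2}\int_{\psi_*}\psi^{-2\beta}d\psi$. Lines away from the corners give a term of order $\alpha^{-2}$, and the second corner contributes at most the same order as the first. The threshold is $\beta=1/2$, and for $\alpha\to\infty$ we obtain

$$\bar IF\asymp\begin{cases}\bar I^{\,3}, & \theta<5\pi/8,\\[2pt] \bar I^{\,3}\ln\alpha, & \theta=5\pi/8,\\[2pt] \bar I^{\,(4\theta+2\pi)/(4\theta-\pi)}, & \theta>5\pi/8.\end{cases}\tag{15}$$

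Every exponent between $10/7$ and $3$ occurs. A contact flush with an insulating surface, as in a coplanar device, has $\theta=\pi$ and gives a quadratic law.

We now turn to the higher cumulants, for which the equations can no longer be linearized. We take nondegenerate carriers with constant $\mu$ and $D$. We also restrict ourselves to planar, coaxial or spherical contacts, for which $f$ is a smooth positive function of $h$ alone. If $Q$ is the charge transferred in a long time $t$, we write its cumulants as

$$\langle\!\langle Q^k\rangle\!\rangle=q^{k-1}\bar I\,t\,F_k .$$

A Poisson process has $F_k=1$ for all $k$.

We measure density, field and time in units of $\bar n$, $V/L$ and $\tau_0$, and put $\ell=1/v$. The particle flux is $n\mathbf E-\ell\nabla n$ plus a white noise of strength $2\ell n/\bar nL^3$, and $\nabla\cdot\mathbf E=\alpha(n-1)$. We work to leading order in the number of carriers, at fixed $v$ and $\alpha$. The generating function $\langle e^{sQ/q}\rangle$ is then given by the saddle point of the stochastic path integral [14]. This saddle point obeys Hamilton's equations for

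$$H=\int_\Omega\left[(n\mathbf E-\ell\nabla n)\cdot\nabla p+\ell n|\nabla p|^2\right],$$

with $p=0$ on $\Gamma_0$ and $p=s$ on $\Gamma_1$. Explicitly,

$$\begin{aligned}\partial_tn&=-\nabla\cdot(n\mathbf E-\ell\nabla n+2\ell n\nabla p),\\ -\partial_tp&=\ell\nabla^2p+\ell|\nabla p|^2+\mathbf E\cdot\nabla p+\alpha\chi ,\end{aligned}\tag{16}$$

where $-\nabla^2\chi=\nabla\cdot(n\nabla p)$ and $\chi=0$ on the contacts. The potential $\chi$ arises from the dependence of $\mathbf E$ on $n$, as in Ref. [10].

The cumulants require only the expansion of Eq. (16) in powers of $s$. To linear order $\chi=sh-p$. At each order one therefore solves a backward equation for $p$ with the operator of Eq. (5), and then a forward equation for $n$ with its adjoint, the sources being already known. Both equations relax at a rate of at least $\alpha$. So the solution is unique at each order, has the symmetry of the sample, and is stationary away from the ends of the time interval. If $j(s)$ is its current in units of $\bar I$, then $F_k=d^{k-1}j/ds^{k-1}$ at $s=0$.

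We write $\mathbf E=\mathcal E(h)\nabla h$ and $m(h)=\alpha/f$, and use the Cole–Hopf variables $a=e^p$ and $b=ne^{-p}$. With primes denoting $d/dh$, the stationary problem is

$$\begin{aligned}
&\ell a''+\mathcal Ea'+m\chi a=0, && a(0)=1,\quad a(1)=e^{s},\\
&\ell b''-(\mathcal Eb)'+m\chi b=0, && b(0)=1,\quad b(1)=e^{-s},\\
&\mathcal E'=m(ab-1), && \textstyle\int_0^1\mathcal E\,dh=1,\\
&\chi'=c-a'b, && \chi(0)=\chi(1)=0 .
\end{aligned}\tag{17}$$

Here $c$ is a constant, and the conserved current is $j=ab\,\mathcal E+\ell(a'b-ab')$.

The high-bias limit $\ell\to0$ is singular, so we first show that the solution is analytic in a disk $|s|<s_0$ that does not depend on $\ell\le1$. Put $\tilde a=a-1$ and $\tilde b=b-1$. Then $\chi=h(e^s-1)-\tilde a+\chi_2$, where $\chi_2=h\int_0^1\tilde a'\tilde b-\int_0^h\tilde a'\tilde b$. The first two equations become

$$\begin{aligned}
-\ell\tilde a''-\tilde a'+m\tilde a&=mh(e^s-1)+N_a,\\
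-\ell\tilde b''+\tilde b'+m\tilde b&=mh(e^s-1)-2m\tilde a+N_b,
\end{aligned}\tag{18}$$

with

$$N_a=(\mathcal E-1)\tilde a'+m(\chi_2+\chi\tilde a),\qquad
N_b=-(\mathcal E-1)\tilde b'+m\left[\chi_2+\chi\tilde b-\tilde a\tilde b-(ab-1)\tilde b\right].$$

We use the norm $\|U\|=\sup|U|+\int|U'|$. On a ball of small radius $r$, with $|s|\le r$, the terms $N_a$ and $N_b$ have $L^1$ norms $O(r^2)$ and Lipschitz constants $O(r)$, independently of $\ell$.

The Dirichlet Green function of $-\ell\,d^2/dh^2\mp d/dh$ rises monotonically up to the source point $h'$ and then falls. Its peak value is

$$\frac{(1-e^{-h'/\ell})(1-e^{-(1-h')/\ell})}{1-e^{-1/\ell}}\le1 .$$

Adding $m\ge0$ to the operator only lowers it, by the maximum principle. So if $-\ell U''\mp U'+mU=g$ with zero boundary values, then $\sup|U|\le\int|g|$. Moving $mU$ to the right side gives also $\int|U'|\le2(1+\int m)\int|g|$. Nonzero boundary values are removed by subtracting a linear function.

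The triangular system (18) thus defines a contraction for small complex $s$, uniformly in $\ell$. Its solution is analytic in $s$, with $\|\tilde a\|+\|\tilde b\|=O(|s|)$. Integrating the expression for $j$ over $h$ shows that $j(s)$ is analytic and uniformly bounded as well.

Now let $s$ be real and small enough that $1/2\le\mathcal E\le3/2$. Integrating the first line of Eq. (17) gives $a'=a'(0)\exp(-\int_0^h\mathcal E/\ell)+O(1)$. The bound on $\int|a'|$ forces $a'(0)=O(1/\ell)$. The same argument applies to $b'$, starting from $h=1$. Hence

$$|a'|\le C\left(1+\ell^{-1}e^{-h/2\ell}\right),\qquad |b'|\le C\left(1+\ell^{-1}e^{-(1-h)/2\ell}\right).\tag{19}$$

Every sequence $\ell\to0$ therefore has a subsequence along which $j$ and $c$ converge, $\mathcal E$ converges uniformly, and $a$, $b$, $\chi$ converge locally uniformly in $0<h<1$. The limit satisfies $j=n\mathcal E$ and

$$\mathcal E\mathcal E'=m(j-\mathcal E),\qquad \int_0^1\mathcal E\,dh=1,\tag{20}$$

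$$p'=-m\chi/\mathcal E,\qquad \chi'=c+mj\chi/\mathcal E^2 .\tag{21}$$

By Eq. (19), $a$ and $\chi$ have no boundary layer at $h=1$, so $p(1^-)=s$ and $\chi(1^-)=0$. Likewise $b$ has no layer at $h=0$. There the last line of Eq. (17) gives $\chi=1-a+O(h)$, uniformly in $\ell$. Writing $\mathcal E_0=\mathcal E(0)$, we obtain

$$p(0^+)=\ln(j/\mathcal E_0),\qquad \chi(0^+)=1-j/\mathcal E_0 .$$

Near $j=\mathcal E_0=1$, Eq. (20) determines $\mathcal E$ as an analytic function of $j$, because $\int\mathcal E$ has a positive derivative with respect to $\mathcal E_0$. The function $Y=\partial\mathcal E/\partial j$ obeys $Y'=m/\mathcal E-mjY/\mathcal E^2$ and $\int Y=0$. Together with Eq. (21), this gives $(\chi Y)'=cY-p'$. Integration over $h$ yields $s-p(0^+)=\chi(0^+)\,d\mathcal E_0/dj$, that is,

$$s=\frac{dR}{dj},\qquad R(j)=j\ln\frac{j}{\mathcal E_0(j)}-j+\mathcal E_0(j).\tag{22}$$

We find below that $R''(1)=1/W^2>0$, so Eq. (22) fixes the limit uniquely. By Vitali's theorem, $j(s)$ converges together with all its derivatives at $s=0$.

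Equations (20) and (22) are our second main result. They give the high-bias limit of every cumulant, for any $\tau_T/\tau_d$, the generating function being the Legendre transform of $R$. The function $R$ has the form of the rate function of a Poisson source. The rate of that source is the contact field $\mathcal E_0$, which is modified by the space charge of the carriers already emitted.

Equation (20) can be integrated. Put $\mathcal E=j(1+y)$, $y_0=y(0)$ and $M(h)=\int_0^hm=\alpha t(h)$. Then

$$ye^{y}=y_0e^{y_0}e^{-M/j},\qquad \frac1j=1+\int_0^1y\,dh,\qquad R=j\left[y_0-\ln(1+y_0)\right].\tag{23}$$

Besides $W=\int e^{-M}dh$, define $W_1=\int Me^{-M}dh$ and $W_2=\int e^{-2M}dh$. Expansion in $y_0$ gives

$$j=1-Wy_0+By_0^2+\dots,\qquad R=\tfrac12y_0^2-\left(\tfrac13+\tfrac12W\right)y_0^3+\dots,$$

with $B=W^2-W+WW_1+W_2$. Inverting Eq. (22), we recover $F_2=W^2$, in agreement with Eq. (11). We also find $F_3=6BW^2-2W^3-3W^4$, or

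$$F_3=W^2\left(3W^2-8W+6WW_1+6W_2\right).\tag{24}$$

For a slab, where $\alpha=\tau_T/\tau_d$, this becomes

$$F_3=W^3\left(9W-5-3e^{-\alpha}\right),\qquad W=\frac{1-e^{-\alpha}}{\alpha}.\tag{25}$$

Since $dW/d\alpha\le-e^{-\alpha}/2$, the bracket decreases monotonically from $1$ to $-5$. The third cumulant thus changes sign exactly once, at $\tau_T/\tau_d\approx0.69$. It is Poissonian in the shot-noise regime and negative in the anomalous region.

In that region all the cumulants take a simple form. Let $\alpha\to\infty$, with $y_0$ in a small fixed complex disk. By Eq. (23), $y$ decays exponentially over a distance of order $1/\alpha$, and $j=1+O(1/\alpha)$. Equation (20) reads $y=-j\,(y+y^2/2)'/m$. An integration by parts gives $\int y\,dh=(y_0+y_0^2/2)/m_0+O(\alpha^{-2})$, where $m_0=m(0)$. With $\mathcal C=1+y_0$, it follows that

$$m_0(j-1)\to\frac{1-\mathcal C^2}{2},\qquad R\to\mathcal C-1-\ln\mathcal C,\qquad \frac{s}{m_0}\to\frac{1-\mathcal C}{\mathcal C^2}.$$

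The convergence is uniform, so it extends to all derivatives.

The last relation is $\mathcal C=1+x\,\mathcal C^2$ with $x=-s/m_0$. This is the equation for the generating function of the Catalan numbers $C_k=(2k)!/[k!\,(k+1)!]$. Hence $\mathcal C^2=\sum_{k\ge1}C_kx^{k-1}$, and $m_0^kF_k\to(-1)^k(k-1)!\,C_k/2$. In physical units, for every $k\ge2$,

$$\frac{\langle\!\langle Q^k\rangle\!\rangle}{t}\simeq(-1)^k\,\frac{(2k-1)!}{(k+1)!}\;q^{k-1}\bar I\left(\frac{\mu\tau_dE_c^2}{V}\right)^{k}\;\propto\;\bar I^{\,k+1},\tag{26}$$

where $E_c$ is the mean field at the injecting contact. For a slab the quantity in parentheses is $\tau_d/\tau_T$. The coefficients $1,-5,42,-504,\dots$ are the same for the three geometries. The case $k=2$ is the cubic law (2).

These results have the following scope. Equations (6) and (10) are exact within the linearized model. The power laws (14), (15) and (26) refer to the limit $\alpha\to\infty$ taken after $v\to\infty$. We have not obtained the higher cumulants for general shapes. We also make no claim about the far tails of the distribution of $Q$, where time-dependent histories may dominate. As in Ref. [2], heating and generation-recombination noise are left out.

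Three experimental tests are possible in semi-insulating materials such as the CdTe of Ref. [3]. The simplest is to reverse the bias on a nonplanar ohmic sample. By Eq. (14), the amplitude of the cubic law changes by a factor $\lambda^{-4}$ for coaxial contacts and $\lambda^{-8}$ for spherical or hemispherical ones. These factors are 16 and 256 for radii in the ratio 1:2. A second test is to look for the quadratic law with coplanar contacts. This requires a permittivity large compared with that of the surroundings, so that our condition at the wall applies. A third and more demanding test is the sign change in Eq. (25). With the values quoted in Ref. [3], $\tau_d\approx0.3$ ms and $\tau_T\approx0.08$ ms at 10 V, it should occur near 4 V.

In conclusion, the noise of a macroscopic diffusive conductor of any shape lies between the Nyquist and coth laws, and its high-bias Fano factor is determined by the times of flight along the field lines. The anomalous crossover is cubic when the field at the injecting contact is regular. It has a smaller exponent when that contact has a sufficiently obtuse edge, and it can be arbitrarily steep when the current converges toward the collecting contact. For planar, coaxial and spherical samples, the cubic law is the first of a series in which the $k$th cumulant grows as $\bar I^{\,k+1}$ with alternating sign.

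---

[1] Ya. M. Blanter and M. Büttiker, Phys. Rep. **336**, 1 (2000).

[2] G. Gomila and L. Reggiani, Phys. Rev. B **62**, 8068 (2000).

[3] G. Gomila, C. Pennetta, L. Reggiani, M. Sampietro, G. Ferrari and G. Bertuccio, Phys. Rev. Lett. **92**, 226601 (2004).

[4] G. Gomila, I. R. Cantalapiedra and L. Reggiani, J. Appl. Phys. **93**, 375 (2003); M. Rosini, L. Reggiani and G. Gomila, "Impedance field and transition from thermal to shot noise in Cd$_{1-x}$Zn$_x$Te semi-insulating Ohmic detectors," Phys. Rev. B (2007).

[5] E. V. Sukhorukov and D. Loss, Phys. Rev. B **59**, 13054 (1999).

[6] E. Akkermans, T. Bodineau, B. Derrida and O. Shpielberg, EPL **103**, 20001 (2013).

[7] Y. Naveh, D. V. Averin and K. K. Likharev, Phys. Rev. Lett. **79**, 3482 (1997); K. E. Nagaev, Phys. Rev. B **57**, 4628 (1998).

[8] D. Andrieux and P. Gaspard, arXiv:1012.1772; J. Gu and P. Gaspard, arXiv:1804.07668.

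[9] J. Farhadi and D. T. Limmer, J. Chem. Phys. **163**, 164506 (2025).

[10] P. Illien, D. T. Limmer and B. Rotenberg, arXiv:2612.15154.

[11] W. Shockley, J. Appl. Phys. **9**, 635 (1938); S. Ramo, Proc. IRE **27**, 584 (1939).

[12] W. Shockley, J. A. Copeland and R. P. James, in *Quantum Theory of Atoms, Molecules and the Solid State*, edited by P.-O. Löwdin (Academic, New York, 1966).

[13] M. Freidlin, *Functional Integration and Partial Differential Equations* (Princeton University Press, 1985).

[14] A. N. Jordan, E. V. Sukhorukov and S. Pilgram, J. Math. Phys. **45**, 4386 (2004); L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).
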